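\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\begin{document}

\def\endproof{\hfill$\square$}
\def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}} \def\C{{\mathbb C}}
\def\f{\varphi} \def\Id{{\rm Id}} \def\Conj{{\rm Conj}}
\def\Aut{{\rm Aut}} \def\Sym{{\rm Sym}} \def\Alt{{\rm Alt}}
\def\supp{{\rm supp}} \def\GL{{\rm GL}}

\title{\bf Coloured Artin groups up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The coloured Artin group $CA(\Gamma)$ of a Coxeter graph $\Gamma$ is the kernel of the natural
map from the Artin group $A$ onto the Coxeter group $W$. We show that, if $\Gamma$ has no label
$\infty$, then $CA(\Gamma)$ determines $\Gamma$ among all Coxeter graphs. The group $W$ may be
infinite, and the largest quotient of $CA(\Gamma)$ of nilpotency class 2 already suffices. If
moreover $\Gamma$ is connected and $W$ is infinite, then every automorphism of $CA(\Gamma)$ agrees,
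on the abelianization, with a product of a conjugation in $A$, a graph automorphism, and possibly
the inversion.
\end{abstract}

{\bf AMS Subject Classification:} Primary 20F36. Secondary 20F55, 20F14, 52C35.

\section{Introduction}

Let $S$ be a finite set. A {\it Coxeter matrix} over $S$ is a symmetric matrix $(m_{st})$ with
diagonal entries $1$ and all other entries in $\{2,3,\dots,\infty\}$. Its {\it Coxeter graph}
$\Gamma$ has vertex set $S$, and has an edge labelled $m_{st}$ between $s$ and $t$ whenever
$m_{st}\ge 3$. The {\it Artin group} $A=A(\Gamma)$ has generators $\sigma_s$, $s\in S$, and relations
\[
\underbrace{\sigma_s\sigma_t\sigma_s\cdots}_{m_{st}}=
\underbrace{\sigma_t\sigma_s\sigma_t\cdots}_{m_{st}}\qquad (s\neq t,\ m_{st}<\infty)\,.
\]
Adding the relations $\sigma_s^2=1$ gives the {\it Coxeter group} $W=W(\Gamma)$. We write
$\mu:A\to W$ for the quotient map and identify $s$ with $\mu(\sigma_s)$. The kernel
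$CA=CA(\Gamma)$ of $\mu$ is the {\it coloured} (or {\it pure}) {\it Artin group}.

The {\it rank} of $\Gamma$ is $|S|$. We call $\Gamma$ {\it spherical} if $W$ is finite, and {\it free
of infinity} if every $m_{st}$ is finite. The second class is far larger than the first. It contains,
for instance, every finite simple graph with all labels $3$, and the graph of every Euclidean or
compact hyperbolic simplex reflection group of dimension at least $2$.

By a theorem of van der Lek \cite{Lek}, $CA$ is the fundamental group of the complement of the
complexified mirrors of $W$. Its abelianization has a basis of {\it meridians}, one for each
reflection (see also \cite{Tit}, and \cite{DiGo} for a presentation of $CA$). In particular, $CA$ is
not finitely generated when $W$ is infinite.

Artin \cite{Art} showed that the pure braid group is characteristic in the braid group. Cohen and
Paris \cite{CoPa}, and then Franco and Paris \cite{FrPa}, extended this to all spherical graphs. For
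these graphs, then, the abstract group $A$ singles out its subgroup $CA$. We are concerned with the
converse question, for graphs which need not be spherical: does the abstract group $CA$ determine
$A$, $W$ and $\Gamma$?

There are reasons to doubt it. The fundamental group of a hyperplane complement does not in general
determine the intersection lattice \cite{Fal1}. If all the $m_{st}$, $s\neq t$, are infinite, then
$CA$ is free of countably infinite rank, whatever the value of $|S|\ge2$. For Artin groups themselves,
the isomorphism problem has been solved in the right-angled \cite{Dro}, spherical \cite{Par} and
large type \cite{Vas1} cases, among others, and the automorphisms are known for graphs of large type
which are free of infinity \cite{Vas2}. The automorphisms of the coloured groups of types $A_n$ and
$B_n$ were determined in \cite{BeMa} and \cite{Coh}. We know of no earlier classification of coloured
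Artin groups outside spherical type.

Our main result (Theorem 5.1) is that {\it if $\Gamma$ is free of infinity and $\Gamma'$ is any
Coxeter graph such that $CA(\Gamma')\simeq CA(\Gamma)$, then $\Gamma'\simeq\Gamma$}. It is enough to
assume that the quotients by the third terms of the lower central series are isomorphic. If, in
addition, $\Gamma$ is connected and not spherical, we prove (Theorem 5.2) that {\it $\Aut(CA)$ acts
on the abelianization of $CA$ precisely through $(W\rtimes\Aut(\Gamma))\times\{\pm1\}$}. The latter
statement is false for pure braid groups. We do not determine the kernel of this action, so the full
group $\Aut(CA)$ is not computed here.

The idea of recovering meridians from the quadratic relations of an arrangement group is not new. For
finite arrangements it appears in the work of Rybnikov \cite{Ryb}, Falk \cite{Fal2} and Marco
Buzun\'ariz \cite{Mar}. Lower central series were also applied to the isomorphism problem for even
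Artin groups in \cite{BlPa}. Our method relies instead on the arrangement being infinite. Every
homology class involves only finitely many mirrors, whereas every mirror meets infinitely many others.
This allows us to recognize the meridians by comparing centralizers up to finite codimension.

Section 2 describes the commutator map of $CA$. In Section 3 we recover from it the reflections and
the finite parabolic subgroups of rank 2. In Section 4 we show that this incidence structure
determines $W$ together with its reflections. The main results are proved in Section 5, with the help
of a theorem of Caprace and M\"uhlherr \cite{CaMu}.

Objects attached to a second Coxeter graph $\Gamma'$ will carry a prime.

\section{Commutators}

Let $E$ be the real vector space with basis $\{\alpha_s;\,s\in S\}$ and symmetric form
$(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. The group $W$ acts on $E$ by $s(v)=v-2(\alpha_s,v)\alpha_s$.
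Let $R$ be the set of {\it reflections}, that is, of conjugates of elements of $S$, and let $\alpha_r$
be the positive root of $r\in R$. Two distinct reflections commute if and only if their roots are
orthogonal. For $J\subset S$ we put $W_J=\langle J\rangle$ and $R_J=R\cap W_J$, and we denote by
$E_J$ the span of the $\alpha_s$, $s\in J$. A conjugate of $W_J$ is a {\it parabolic subgroup} of rank
$|J|$. The following facts are classical (see \cite{Bou}, \cite{Dav}).

{\bf Proposition 2.1.} {\it
\begin{enumerate}
\item The action of $W$ on $E$ is faithful. We have $R_J=\{r\in R;\,\alpha_r\in E_J\}$, and $W_J$ is
finite if and only if the form is positive definite on $E_J$.
\item Every finite subgroup of $W$ lies in a finite parabolic subgroup. Two distinct reflections which
generate a finite group lie in a finite parabolic subgroup of rank 2.
\item If $\Gamma$ is connected and not spherical, then $W$ has trivial center.
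\item If $|S|\ge3$, if $W$ is infinite, and if $W_J$ is finite for all $J\neq S$, then $W$ is the
discrete group generated by the reflections in the faces of a compact Euclidean or hyperbolic simplex
of dimension $|S|-1$.
\end{enumerate}}

Say that two distinct reflections {\it cross} if their product has finite order. Call {\it line} the
set of reflections of a finite parabolic subgroup of rank 2. By Proposition 2.1, two crossing
reflections $r,p$ lie on a unique line, which consists of all the reflections whose roots belong to
the plane spanned by $\alpha_r$ and $\alpha_p$. A line is {\it thick} if it has at least three
elements, and {\it thin} otherwise.

{\bf Lemma 2.2.} {\it If $\Gamma$ is connected and free of infinity, then any two distinct reflections
are joined by a chain of thick lines, each meeting the next.}

{\bf Proof.} This is clear for two elements of $wSw^{-1}$. The sets $wSw^{-1}$ and $(ws)S(ws)^{-1}$
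have the element $wsw^{-1}$ in common, and the lemma follows.
\endproof

We recall the space of \cite{Lek}. Let $I\subset E^*$ be the interior of the Tits cone. It is a convex
open set on which $W$ acts properly. The walls $H_r=I\cap\ker\alpha_r$ form a locally finite family,
and two of them meet if and only if the corresponding reflections cross. Put
\[
M=(I\times I)\setminus\bigcup_{r\in R}(H_r\times H_r)\ \subset\ E^*\otimes\C\,.
\]
Then $\pi_1(M/W)=A$ and $\pi_1(M)=CA$, and $\sigma_s^2$ is a meridian of $H_s\times H_s$. Since $M$ is
the complement in a convex open set of a locally finite family of complex hyperplanes, $H_1(CA;\Z)$
is freely generated by the classes $e_r$, $r\in R$, of the meridians. Conjugation by $g\in A$ sends
$e_r$ to $e_{wrw^{-1}}$, where $w=\mu(g)$.

Let $\gamma_k$ denote the terms of the lower central series, and put
\[
V=H_1(CA;\Q)=\bigoplus_{r\in R}\Q e_r\,,\qquad B=(\gamma_2CA/\gamma_3CA)\otimes\Q\,.
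\]
The commutator induces a linear surjection $\Lambda^2V\to B$, written $x\wedge y\mapsto[x,y]$. We view
$x=\sum x_re_r\in V$ as a function on $R$ with finite support $\supp(x)$.

Call {\it block} either a thick line or a pair of distinct reflections which do not cross. For a block
$D$, let $U_D$ be $\Q^D$ modulo the constant functions in the first case, and $\Q^D$ in the second.
Let $p_D:V\to U_D$ be given by restriction. For finite arrangements the next result is due to Kohno
\cite{Koh}.

{\bf Proposition 2.3.} {\it There is an isomorphism $B\simeq\bigoplus_D\Lambda^2U_D$, the sum being
over all blocks, under which $[x,y]$ corresponds to $(p_D(x)\wedge p_D(y))_D$.}

{\bf Proof.} For a line $L$, put $z_L=\sum_{r\in L}e_r$. Any two distinct reflections lie in exactly
one set which is a block or a thin line. Hence the map $\Lambda^2V\to\bigoplus_D\Lambda^2U_D$ is well
defined and surjective, and its kernel $K$ is spanned by the $e_r\wedge z_L$, where $L$ is a line and
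$r\in L$. We must show that $K$ is also the kernel of $\Lambda^2V\to B$.

Let $L$ be a line. After conjugation, $L=R_{\{s,t\}}$ with $s,t\in S$. The element
$(\sigma_s\sigma_t)^{m_{st}}$ lies in $CA$ and is central in $\langle\sigma_s,\sigma_t\rangle$. Its
loop makes two positive half-turns around each hyperplane of $L$ and none around the others, so its
class is $z_L$. Each $e_r$, $r\in L$, is the class of an element of
$\langle\sigma_s,\sigma_t\rangle$. Therefore $[e_r,z_L]=0$.

For a free group $F$, the map $\Lambda^2H_1(F;\Q)\to(\gamma_2F/\gamma_3F)\otimes\Q$ is bijective. For
the reverse inclusion it thus suffices to show that each $p_D$ is induced by a homomorphism from $CA$
to a free group. If $D$ is a thick line and $r,p\in D$ are distinct, we use the map
$\alpha_r/\alpha_p$ from $M$ to the complex projective line with $|D|$ points removed. If
$D=\{r,p\}$ is a non-crossing pair, we use the inclusion of $M$ in
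\[
M_D=(I\times I)\setminus\big((H_r\times H_r)\cup(H_p\times H_p)\big)\,.
\]
Let $I_1$ be the component of $I\setminus H_p$ containing $H_r$, and $I_2$ the component of
$I\setminus H_r$ containing $H_p$. They cover $I$, and their intersection is convex, non-empty, and
disjoint from both walls. Van Kampen's theorem, applied to the sets $M_D\cap(I\times I_j)$, shows that
$\pi_1(M_D)$ is free on two meridians.
\endproof

Define the {\it centralizer} of $x\in V$ to be $c(x)=\{y\in V;\,[x,y]=0\}$. Proposition 2.3 gives at
once the following.

{\bf Corollary 2.4.} {\it An element $y$ lies in $c(e_r)$ if and only if it vanishes at every $p\neq r$
which does not cross $r$, and is constant on $L\setminus\{r\}$ for every line $L$ through $r$. Thus
$c(e_r)$ has a basis consisting of $e_r$ and the vectors $z_L-e_r$, where $r\in L$. These vectors have
pairwise disjoint supports.}

A linear isomorphism $\f:V\to V'$ will be called {\it admissible} if there is a linear isomorphism
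$\psi:B\to B'$ such that $[\f(x),\f(y)]=\psi([x,y])$ for all $x,y$. Every isomorphism
$CA/\gamma_3CA\to CA'/\gamma_3CA'$ induces an admissible isomorphism.

\section{Meridians}

Call {\it collineation} a bijection $R\to R'$ which induces a bijection between the sets of lines.
This section is devoted to the following result.

{\bf Theorem 3.1.} {\it Suppose that $\Gamma$ is free of infinity and has no spherical component. Let
$\Gamma'$ be any Coxeter graph, and let $\f:V\to V'$ be admissible. Then there are a collineation
$f:R\to R'$ and non-zero scalars $\lambda_r$ such that $\f(e_r)=\lambda_re_{f(r)}$ for all $r\in R$. If
$\Gamma$ is connected, then $\lambda_r$ does not depend on $r$.}

For $x,y\in V$, write $x\preceq y$ if $c(x)\cap c(y)$ has finite codimension in $c(x)$. This relation
is transitive, and is preserved by admissible isomorphisms.

{\bf Lemma 3.2.} {\it For any $\Gamma$, if $r\in\supp(x)$, then $x\preceq e_r$.}

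{\bf Proof.} Let $X$ be the union of $\supp(x)$ and of all the blocks which meet $\supp(x)$ in at least
two points. This set is finite, so it suffices to show that every $y\in c(x)$ which vanishes on $X$
lies in $c(e_r)$. Let $D$ be a block. If $r\notin D$, then $p_D(e_r)=0$. If $D\subset X$, then
$p_D(y)=0$. In the remaining case $D\cap\supp(x)=\{r\}$, so $p_D(x)=x_rp_D(e_r)$ with $x_r\neq0$. In
all three cases $p_D(e_r)\wedge p_D(y)=0$.
\endproof

We shall see that, under the hypotheses of Theorem 3.1, distinct meridians are incomparable. For this
we need to know that a mirror is crossed by sufficiently many others.

{\bf Lemma 3.3.} {\it If $\Gamma$ is connected, free of infinity and not spherical, then the
centralizer $C_W(s)$ is infinite for every $s\in S$.}

{\bf Proof.} We use induction on $|S|$, which is at least $3$. We may therefore assume that every
proper connected subset of $S$ containing $s$ is spherical.

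Suppose first that all the proper subsets of $S$ are spherical. By Proposition 2.1, $W$ is a
cocompact reflection group in dimension at least 2. The mirror of $s$ is unbounded and is tiled by
faces of chambers, which fall into finitely many orbits under its stabilizer $C_W(s)$. So $C_W(s)$ is
infinite.

Otherwise there is a proper connected non-spherical subset $J$. It does not contain $s$, and $S$ is
the union of $J$ and of a shortest path from $s$ to $J$. Hence $|S|\ge4$, and $T=S\setminus\{s\}$ is
connected and not spherical. If $m_{st}$ is odd for some $t\in T$, then $s$ is conjugate to $t$, and
we apply the induction hypothesis to $T$.

So assume that $m_{st}$ is even for all $t\in T$. Every connected triple containing $s$ is spherical.
It follows that $s$ has a single neighbour $t$ in $\Gamma$, and, since $t$ has a neighbour in $T$,
that $m_{st}=4$. The root $\beta=t(\alpha_s)=\alpha_s+\sqrt2\,\alpha_t$ is orthogonal to $\alpha_s$,
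and so are the $\alpha_u$ for $u\in T\setminus\{t\}$. Moreover
$(\beta,\alpha_u)=\sqrt2\,(\alpha_t,\alpha_u)\le(\alpha_t,\alpha_u)$ for these $u$. Since $T$ is not
spherical, there is a non-zero $v=\sum_{u\in T}v_u\alpha_u$ with $(v,v)\le0$. Taking absolute values,
we may suppose that all $v_u\ge0$. Replacing $\alpha_t$ by $\beta$ in this sum gives a non-zero vector
$\tilde v$ with $(\tilde v,\tilde v)\le0$. It lies in the span of roots of reflections belonging to
$C_W(s)$. By parts 1 and 2 of Proposition 2.1, $C_W(s)$ is infinite.
\endproof

{\bf Lemma 3.4.} {\it Let $G$ be an infinite subgroup of $W$ and $X$ a finite set of reflections.
Suppose that the sets $gXg^{-1}$, $g\in G$, are pairwise equal or disjoint, and that the roots of their
elements span $E$. Then, for each $q\in R$, infinitely many elements of $\bigcup_ggXg^{-1}$ do not
commute with $q$.}

{\bf Proof.} The family $\mathcal O$ of the sets $gXg^{-1}$ is infinite, because $G$ acts faithfully
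on $E$ and so cannot preserve a finite spanning set of vectors. Among the cofinite subfamilies of
$\mathcal O$, choose one, $\mathcal O_0$, whose roots span a subspace $E_0$ of minimal dimension. For
$g\in G$, the family $\mathcal O_0\cap g\mathcal O_0g^{-1}$ is cofinite, so $g(E_0)=E_0$. As $G$ is
transitive on $\mathcal O$, we get $E_0=E$. Thus the roots of every cofinite subfamily span $E$, and
infinitely many members of $\mathcal O$ have a root outside the hyperplane $\alpha_q^\perp$.
\endproof

{\bf Lemma 3.5.} {\it Let $\Gamma$ be connected and not spherical, and let $r,q\in R$.
\begin{enumerate}
\item Infinitely many reflections do not commute with $q$.
\item If $\Gamma$ is free of infinity, then infinitely many reflections cross $r$ and do not commute
with $q$.
\end{enumerate}}

{\bf Proof.} The $W$-orbit of a simple root spans $E$, since $\Gamma$ is connected. So part 1 is
Lemma 3.4 with $G=W$ and $|X|=1$.

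For part 2 we may assume that $r=s\in S$. Put $G=C_W(s)$, which is infinite by Lemma 3.3. Choose a
neighbour $t$ of $s$ in $\Gamma$, with $m_{st}\neq4$ if this is possible. Let $L$ be the line through
$s$ and $t$, and put $X=L\setminus\{s\}$. The $G$-conjugates of $L$ are lines through $s$, so those of
$X$ are pairwise equal or disjoint, and their elements cross $s$. As $L$ is thick, the roots of $X$
span the plane $P=E_{\{s,t\}}$. By Lemma 3.4, it remains to show that $F=\sum_{g\in G}g(P)$ equals $E$.

Let $u\neq t$ be another neighbour of $s$, and put $J=\{s,t,u\}$. We claim that $G\cap W_J$ does not
stabilize $P$. This will give $E_J\subset F$, and so $\alpha_u\in F$.

Suppose $W_J$ is infinite. Then it is a Euclidean or hyperbolic triangle group. The stabilizer of $P$
in $W_J$ fixes the common point of the mirrors of $L$, so it is finite, whereas $G\cap W_J$ is infinite
by Lemma 3.3.

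Suppose $W_J$ is finite. Then $m_{st}$ and $m_{su}$ are not both $4$, so $m_{st}\in\{3,5\}$ by the
choice of $t$. Hence no root in $P$ is orthogonal to $\alpha_s$, and the reflection in a root orthogonal
to $\alpha_s$ stabilizes $P$ only if this root is orthogonal to $P$. In type $A_3$, the root
$\alpha_t+\alpha_s+\alpha_u$ is orthogonal to $\alpha_s$ but not to $\alpha_t$. In types $B_3$ and
$H_3$, two non-proportional roots of $E_J$ are orthogonal to $\alpha_s$, and they cannot both be
orthogonal to $P$. This proves the claim.

So $F$ contains the roots of $s$ and of all its neighbours. Any other vertex $v$ belongs to $G$. If $v$
has a neighbour $u$ with $\alpha_u\in F$, then $F$ contains $v(\alpha_u)-\alpha_u$, which is a non-zero
multiple of $\alpha_v$. As $\Gamma$ is connected, $F=E$.
\endproof

{\bf Proof of Theorem 3.1.} We first compare the meridians.

{\bf Assertion.} {\it If $r,q\in R$ are distinct, then $e_r\not\preceq e_q$.}

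{\bf Proof.} Infinitely many reflections $p$ cross $r$ and do not commute with $q$. This is part 2 of
Lemma 3.5 if $r$ and $q$ belong to the same component of $\Gamma$, and part 1 otherwise. After
discarding finitely many $p$, we may assume that the line $L_p$ through $r$ and $p$ does not contain
$q$. Define a linear form on $V$ by
\begin{equation}\label{forms}
\ell_p(y)=\left\{\begin{array}{ll}
y_p-y_{qpq}&\text{if $p$ crosses $q$}\,,\\
y_p&\text{otherwise}\,.
\end{array}\right.
\end{equation}
It vanishes on $c(e_q)$ by Corollary 2.4. In the first case, $p$ and $qpq$ are distinct points of a
line through $q$, so $qpq\notin L_p$. In both cases, therefore, $\ell_p(z_{L_p}-e_r)=1$. Each $\ell_p$
is non-zero on at most two vectors of the basis of $c(e_r)$ given in Corollary 2.4, and there are
infinitely many distinct lines $L_p$. So the restrictions of the $\ell_p$ to $c(e_r)$ span a space of
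infinite dimension, and $c(e_r)\cap c(e_q)$ has infinite codimension in $c(e_r)$.

{\bf End of the proof of Theorem 3.1.} By the Assertion, Lemma 3.2 and transitivity, $e_r\preceq x$
implies $x\in\Q e_r$. Now take $r'\in\supp(\f(e_r))$. Lemma 3.2, applied to $\Gamma'$, gives
$\f(e_r)\preceq e_{r'}$. Hence $e_r\preceq\f^{-1}(e_{r'})$, and so $\f^{-1}(e_{r'})\in\Q e_r$. This
shows that $\f(e_r)=\lambda_re_{f(r)}$ for some bijection $f:R\to R'$ and some non-zero $\lambda_r$.

By Corollary 2.4, the minimal non-empty supports of elements of $c(e_r)$ are $\{r\}$ and the sets
$L\setminus\{r\}$, where $L$ is a line through $r$. The same holds in $V'$, and
$\f(c(e_r))=c(e_{f(r)})$. So $f$ is a collineation. Furthermore, $\f(z_L-e_r)$ is constant on its
support, so $\lambda$ is constant on $L\setminus\{r\}$ for every $r\in L$. Thus $\lambda$ is constant
on every thick line, and the last statement follows from Lemma 2.2.
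\endproof

\section{Collineations}

We write $\Conj_w$ for conjugation by $w\in W$. It is a collineation of $R$.

{\bf Theorem 4.1.} {\it Let $\Gamma$ and $\Gamma'$ be connected and not spherical, and suppose that
$\Gamma$ is free of infinity. Then every collineation $R\to R'$ extends to an isomorphism $W\to W'$.}

The difficulty is that a collineation is not assumed to respect the cyclic order of the mirrors of a
line. We deal with this first in rank 3. Two reflections $r,p$ on a line with $m$ elements will be
called {\it consecutive} if $|(\alpha_r,\alpha_p)|=\cos(\pi/m)$.

{\bf Lemma 4.2.} {\it Let $\Gamma$ be connected, free of infinity, of rank 3, and different from
$H_3$. Then every collineation of $R$ sends consecutive reflections to consecutive reflections.}

{\bf Proof.} In each case we describe consecutive pairs in terms of lines alone. There is nothing to do
for lines with at most three elements, which settles the types $A_3$ and $\tilde A_2$.

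Suppose $\Gamma=B_3$. Two reflections on a line with four elements are consecutive if and only if
exactly one of them lies on a line with three elements.

Suppose $\Gamma=\tilde C_2$. The mirrors in the Euclidean plane are given by $x\in\frac12\Z$,
$y\in\frac12\Z$ and $x\pm y\in\Z$. The horizontal and vertical ones belong to thin lines, and the
diagonal ones do not. So two reflections on a line with four elements are consecutive if and only if
exactly one of them lies on a thin line.

Suppose $\Gamma=\tilde G_2$. Two mirrors have the same direction if and only if they are equal or do not
cross. Two directions are perpendicular if and only if they are represented by the two mirrors of a
thin line. Two reflections on a line with six elements are consecutive if and only if they are not
perpendicular and exactly one of them lies on a line with three elements.

In the remaining cases, $W$ is a cocompact triangle group in the hyperbolic plane. We identify
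reflections with their mirrors. Let $a,b,c,d$ be four distinct mirrors through a point $o$. The mirrors
$c$ and $d$ cut the plane into four open sectors. We claim that the following conditions are equivalent.
\begin{itemize}
\item[(i)] One of the sectors meets both $a$ and $b$.
\item[(ii)] There is a sequence of mirrors $a,k_1,\dots,k_l,b$, with $l\ge1$, in which each mirror
crosses the next, and no $k_i$ equals or crosses $c$ or $d$.
\end{itemize}
Condition (ii) is invariant under collineations, and $a,b$ are consecutive if and only if (i) holds
for all choices of $c,d$. So the claim will finish the proof.

If (ii) holds, then $k_1\cup\dots\cup k_l$ is connected and lies in a single sector, which gives (i).
Conversely, let $\Sigma$ be a sector meeting $a$ and $b$. Let $\Theta$ be the closed arc, inside the
open arc at infinity of $\Sigma$, which joins an end of $a$ to an end of $b$. For $\xi\in\Theta$, the
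ray from $o$ to $\xi$ crosses infinitely many mirrors transversally, because the chambers are compact.
By local finiteness, the distances from $o$ to these mirrors tend to infinity. So $\xi$ lies in
arbitrarily small open arcs whose two endpoints are the ends of a mirror. Cover $\Theta$ by such arcs,
with closures inside the open arc at infinity of $\Sigma$. Extract a minimal finite subcover, and
number it in order from $a$ to $b$. Two successive arcs overlap and neither contains the other, so
their mirrors cross. The first mirror crosses $a$, the last one crosses $b$, and all of them lie in the
convex set $\Sigma$. This gives (ii).
\endproof

{\bf Lemma 4.3.} {\it Let $\Gamma$ be connected, free of infinity and of rank 3. Write $S=\{s,t,u\}$,
in any order, and let $\tau$ be a collineation of $R$.
\begin{enumerate}
\item If $\tau$ fixes $s$ and $t$, then it fixes $sts$.
\item If $\tau$ fixes $s$ and stabilizes every line through $s$, then it agrees on $S$ with $\Id$ or
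with $\Conj_s$.
\end{enumerate}}

{\bf Proof.} Suppose $\Gamma\neq H_3$. On the line through $s$ and $t$, the reflections consecutive to
$s$ are $t$ and $sts$. So part 1 follows from Lemma 4.2. In part 2 we obtain $\tau(t)\in\{t,sts\}$ and
$\tau(u)\in\{u,sus\}$. If the conclusion fails, then $m_{st},m_{su}\ge3$ and, up to exchanging $t$ and
$u$, we have $\tau(t)=t$ and $\tau(u)=sus$. Then $t$ and $sus$ are consecutive on a line with $m_{tu}$
elements. This is impossible, since
\[
|(\alpha_t,s(\alpha_u))|=\cos\frac{\pi}{m_{tu}}+2\cos\frac{\pi}{m_{st}}\cos\frac{\pi}{m_{su}}
>\cos\frac{\pi}{m_{tu}}\,.
\]

Suppose $\Gamma=H_3$. Then $W=\Alt_5\times\{\pm1\}$, and the first projection identifies $R$ with the
fifteen involutions $(ij)(kl)$ of $\Alt_5$. The lines with three elements are the ten sets of
involutions which contain a given transposition. These lines and the reflections are thus the vertices
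and the edges of the Petersen graph, whose automorphism group is $\Sym_5$. So $\tau$ is conjugation by
some $\pi\in\Sym_5$, which proves part 1. For part 2, say $s=(12)(34)$. The thin lines through $s$ join
it to $(13)(24)$ and to $(14)(23)$. So $\pi$ centralizes the four-group which contains these three
involutions, and therefore belongs to it. Since $\pi$ also stabilizes $\{1,2\}$, it equals $1$ or
$(12)(34)$.
\endproof

{\bf Lemma 4.4.} {\it Let $\Gamma$ be connected, free of infinity and of rank at least 3, and let
$\tau$ be a collineation of $R$.
\begin{enumerate}
\item If $\tau$ fixes every element of $S$, then $\tau=\Id$.
\item If $\tau$ fixes $r\in R$ and stabilizes every line through $r$, then $\tau=\Id$ or
$\tau=\Conj_r$.
\end{enumerate}}

{\bf Proof.} Call a subset of $R$ {\it closed} if it contains every line which it meets in two points.
Let $J\subset S$, and let $X$ be the smallest closed set containing $J$. We have $X\subset R_J$, since
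$R_J$ is closed. For $s\in J$ we have $sJs\subset X$, because $\Gamma$ is free of infinity, and hence
$sXs\subset X$. So $X=R_J$. Consequently, if $\tau(J)$ and $\tau^{-1}(J)$ lie in $R_J$, then $\tau$
restricts to a collineation of $R_J$.

Assume that $\tau$ fixes every element of $S$. Each edge $\{s,t\}$ of $\Gamma$ lies in a connected
triple, so $\tau$ fixes $sts$ by Lemma 4.3. Thus $\tau$ fixes $sSs$ pointwise for every $s\in S$. The
same argument applies to each conjugate of $S$. By induction on the length of $w$, the map $\tau$ fixes
$wSw^{-1}$ pointwise for all $w\in W$. This proves part 1.

In part 2 we may assume that $r=s\in S$. Then $\tau$ restricts to $R_J$ for every $J$ containing $s$.
Choose a neighbour $t$ of $s$. By Lemma 4.3, after composing $\tau$ with $\Conj_s$ if necessary, we
have $\tau(t)=t$. If $u$ is another neighbour of $s$, then Lemma 4.3 applied to $\{s,t,u\}$ gives
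$\tau(u)=u$, because $sts\neq t$. If $m_{su}=2$, then $\{s,u\}$ is a line, and again $\tau(u)=u$. We
conclude by part 1.
\endproof

{\bf Proof of Theorem 4.1.} Note that $\Gamma$ has rank at least 3. Let $f:R\to R'$ be a collineation,
and let $r\in R$. The collineation $f^{-1}\circ\Conj_{f(r)}\circ f$ fixes $r$ and stabilizes every line
through $r$. It is not the identity, because $f(r)$ is not central in $W'$. By Lemma 4.4 it equals
$\Conj_r$. Now $W$ and $W'$ have trivial centers, so conjugation embeds them in the permutation groups
of $R$ and $R'$. The isomorphism between these permutation groups induced by $f$ sends $r$ to $f(r)$
for each $r\in R$, and hence sends $W$ onto $W'$.
\endproof

\section{Coloured Artin groups}

We can now state and prove the main results.

{\bf Theorem 5.1.} {\it Let $\Gamma$ be free of infinity, and let $\Gamma'$ be any Coxeter graph. The
following are equivalent.
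\begin{enumerate}
\item $\Gamma\simeq\Gamma'$.
\item $CA\simeq CA'$.
\item $CA/\gamma_3CA\simeq CA'/\gamma_3CA'$.
\end{enumerate}}

The subgroup $CA$ is preserved by the inner automorphisms of $A$, by the group $\Aut(\Gamma)$ of
label-preserving graph automorphisms, and by the {\it inversion} $\sigma_s\mapsto\sigma_s^{-1}$. Call
an automorphism of $CA$ {\it standard} if it is the restriction of a product of these.

{\bf Theorem 5.2.} {\it Let $\Gamma$ be connected, free of infinity and not spherical. Then every
automorphism of $CA$ acts on $H_1(CA;\Z)$ as a standard automorphism does. The image of $\Aut(CA)$ in
$\GL(H_1(CA;\Z))$ is $(W\rtimes\Aut(\Gamma))\times\{\pm1\}$.}

We need three more ingredients.

{\bf Proposition 5.3 (Caprace, M\"uhlherr \cite{CaMu}).} {\it Let $\Gamma$ be connected, free of
infinity and not spherical. If $T\subset R$ is such that $(W,T)$ is a Coxeter system, then $T=wSw^{-1}$
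for some $w\in W$.}

For any $\Gamma$, let $V_{\rm sph}$ be the span of the $e_r$ such that $r$ belongs to a spherical
component of $\Gamma$.

{\bf Lemma 5.4.} {\it For any $\Gamma$, an element $x\in V$ lies in $V_{\rm sph}$ if and only if $c(x)$
has finite codimension in $V$.}

{\bf Proof.} If $x\in V_{\rm sph}$, then $c(x)$ contains all but finitely many of the $e_r$. Conversely,
suppose that $c(x)$ has finite codimension, and let $q\in\supp(x)$. By Lemma 3.2, $c(e_q)$ has finite
codimension too. The form $\ell_p$ of (\ref{forms}) vanishes on $c(e_q)$ for every $p$ which does not
commute with $q$. It involves the coordinate $y_p$ and at most one other, so there can be only finitely
many such $p$. By Lemma 3.5, the component of $q$ is spherical.
\endproof

{\bf Lemma 5.5.} {\it If $\Gamma$ and $\Gamma'$ are spherical and there is an admissible isomorphism
$V\to V'$, then $\Gamma\simeq\Gamma'$.}

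{\bf Proof.} We show how to read $\Gamma$ off the commutator map. All the blocks are now thick lines.
By Proposition 2.3 and Lemma 2.2, the subspace $Z=\{x\in V;\,c(x)=V\}$ consists of the functions which
are constant on the reflections of each component. So $\dim Z$ is the number of components of $\Gamma$.
Let $\Gamma_1,\dots,\Gamma_k$ be the components of rank at least 2. Then $\bar V=V/Z$ is the direct sum
of corresponding subspaces $\bar V_1,\dots,\bar V_k$. The commutator map and the maps $p_L$ factor
through $\bar V$, and the $p_L$ are jointly injective on $\bar V$.

{\bf Assertion 1.} {\it A linear map $\theta:\bar V\to\bar V$ satisfies $[\theta(x),x]=0$ for all $x$
if and only if it acts by a scalar on each $\bar V_i$.}

{\bf Proof.} The condition is clearly sufficient. Suppose that $[\theta(x),x]=0$ for all $x$, and let
$L$ be a thick line. Then $p_L(\theta(x))\wedge p_L(x)=0$ for all $x$. Since $p_L$ has rank at least 2,
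this forces $p_L\circ\theta=\lambda_Lp_L$ for some scalar $\lambda_L$. By Lemma 2.2, it suffices to
show that $\lambda_{L_1}=\lambda_{L_2}$ for two distinct thick lines $L_1,L_2$ with a common point $r$.

Choose $r_1\in L_1$ which does not commute with $r$. The roots of $L_2\setminus\{r\}$ span a plane
containing $\alpha_r$, so some $r_2\in L_2\setminus\{r\}$ does not commute with $r_1$. The line $L_3$
through $r_1$ and $r_2$ is thick and does not contain $r$. Let $y\in V$ represent the image under
$\theta$ of the class of $e_r$. Then $p_{L_3}(y)=0$, so $y_{r_1}=y_{r_2}$. On the other hand,
$p_{L_j}(y)=\lambda_{L_j}p_{L_j}(e_r)$ gives $\lambda_{L_j}=y_r-y_{r_j}$ for $j=1,2$. Hence
$\lambda_{L_1}=\lambda_{L_2}$.

By Assertion 1, the commutator map determines the subspaces $\bar V_i$. So it determines, for each
$\Gamma_i$, the number $N=\dim\bar V_i+1$ of its reflections, and the number
\[
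b=\dim[\bar V_i,\bar V_i]=\sum_L\binom{|L|-1}{2}\,,
\]
where the sum runs over its lines. There are $\dim Z-k$ further components, all of type $A_1$. The next
assertion therefore completes the proof.

{\bf Assertion 2.} {\it A connected spherical graph of rank at least 2 is determined by $(N,b)$.}

{\bf Proof.} We have $b=\binom N2-\sum_L(|L|-1)$, and the lines through a given reflection contribute
$N-1$ to the last sum. So $b=\binom{N-1}2$ if and only if the rank is 2, and the graph is then $I_2(N)$.

In types $A_n$, $D_n$ and $E_n$, with Coxeter number $h$, we have $N=nh/2$, and each reflection fails to
commute with $2h-4$ others (see \cite{Bou}). So it lies on $h-2$ thick lines, all with three elements.
Hence $3b/N=h-2$ is an integer, and $(N,b)$ determines $(n,h)$. This pair distinguishes these types
from one another.

The remaining graphs are listed below, with $n\ge3$.
\[
\begin{array}{|c|c|c|c|c|}
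\hline
 &B_n&F_4&H_3&H_4\\ \hline
N&n^2&24&15&60\\ \hline
\text{lines with 3 elements}&4\binom n3&32&10&200\\ \hline
\text{lines with 4 elements}&\binom n2&18&0&0\\ \hline
\text{lines with 5 elements}&0&0&6&72\\ \hline
3b/N&(n-1)(4n+1)/(2n)&43/4&46/5&158/5\\ \hline
\end{array}
\]
Here $3b/N$ is never an integer, and the values of $N$ are pairwise distinct.
\endproof

{\bf Proof of Theorem 5.1.} Only the implication from 3 to 1 needs a proof. Under condition 3 there is
an admissible isomorphism $\f:V\to V'$. By Lemma 5.4, $\f(V_{\rm sph})=V'_{\rm sph}$. The group $CA$ is
the direct product of the coloured Artin groups of the components of $\Gamma$, and likewise for $CA'$.
So $V_{\rm sph}\to V'_{\rm sph}$ is admissible for the unions of the spherical components, and these
unions are isomorphic by Lemma 5.5. Dividing $B$ by $[V_{\rm sph},V]$ and $B'$ by $[V'_{\rm sph},V']$,
we see that $V/V_{\rm sph}\to V'/V'_{\rm sph}$ is admissible for the unions of the other components. We
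may therefore assume that neither graph has a spherical component.

Theorem 3.1 now provides a collineation $f:R\to R'$. For any Coxeter graph, join two distinct
reflections when they do not form a thin line. Reflections from different components are not joined.
Within one component, the elements of $S$ are connected in this way, and every reflection equals or
fails to commute with one of them, since $(\alpha_r,\alpha_r)\neq0$. So $f$ matches the components of
$\Gamma$ with those of $\Gamma'$, and we may assume that both graphs are connected.

By Theorem 4.1, $f$ extends to an isomorphism $W\to W'$. Then $(W,f^{-1}(S'))$ is a Coxeter system with
graph $\Gamma'$, and $f^{-1}(S')\subset R$. By Proposition 5.3, $f^{-1}(S')$ is conjugate to $S$. Hence
$\Gamma\simeq\Gamma'$.
\endproof

{\bf Proof of Theorem 5.2.} By Theorem 3.1, an automorphism of $CA$ acts on $H_1(CA;\Z)$ by
$e_r\mapsto\lambda e_{f(r)}$, where $f$ is a collineation and $\lambda$ does not depend on $r$. As this
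map is invertible over $\Z$, we have $\lambda=\pm1$. By Theorem 4.1, $f$ extends to an automorphism of
$W$, and by Proposition 5.3 it sends $S$ to a conjugate of $S$. So $f=\Conj_w\circ\delta$ for some
$w\in W$ and $\delta\in\Aut(\Gamma)$. The graph automorphism $\delta$, followed by conjugation by a lift
of $w$ to $A$, induces $e_r\mapsto e_{f(r)}$. The inversion induces $-\Id$. This proves the first
statement.

For the second, it remains to check that $W\rtimes\Aut(\Gamma)$ acts faithfully on $R$. If
$\Conj_w\circ\delta$ is trivial, then $w$ permutes the simple roots up to sign. The sign is constant,
because $\Gamma$ is connected, and it is positive, because $W$ is infinite. So $w=1$ and $\delta=\Id$.
\endproof

{\bf Remark.} Theorem 5.2 reduces the computation of $\Aut(CA)$ to that of the automorphisms which act
trivially on the abelianization. Whether these are all inner is left open.

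\end{document}
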